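# A SHORT PROOF OF THE FUNDAMENTAL LEMMA FOR THE SHALIKA SUBGROUP OF $GL(4)$

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Friedberg and Jacquet proved that the relative Kloosterman integrals attached to the Shalika subgroup of $GL(4)$ are equal to the Kloosterman integrals of $GSp(4)$. We give a short proof, covering both the regular and the singular relevant double cosets. The two integrals are written over the same set of $3\times2$ matrices, and their integrands are identified by one application of Fourier inversion. The only other tool is the Iwasawa decomposition. The proof holds over every nonarchimedean local field, including those of residual characteristic 2.

*Mathematics Subject Classification.* Primary 11F70; Secondary 11F72, 11L05, 22E50.

# CHAPTER I. INTRODUCTION AND STATEMENT OF RESULTS

## 1. Introduction

**(1.1)** By the work of Jacquet and Shalika [JS], a pole at $s=1$ of the exterior square $L$-function of a cuspidal representation of $GL(4)$ is detected by a period over the Shalika subgroup. Functoriality predicts that the representations with such a pole come from $PGSp(4)$. Friedberg and Jacquet [FJ] proposed to study this lifting by comparing a relative trace formula on $GL(4)$ with the Kuznetsov formula on $GSp(4)$. Their main theorem is the fundamental lemma for this comparison: the unit elements of the two Hecke algebras have equal orbital integrals on corresponding double cosets.

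**(1.2)** The proof in [FJ] evaluates the formal Mellin transforms of both sides, case by case, and fills a memoir of 149 pages. Mao and Rallis [MR] gave a much shorter proof by means of the induced Weil representation, and obtained the result for general Hecke functions. Recently Mao and Wan [MW] treated the regular orbits of $GL(2n)$, for the whole Hecke algebra, over $p$-adic fields with $p\ne2$. They use Godement–Jacquet and Langlands–Shahidi theory together with spectral analysis. We consider only the theorem of [FJ], and not these extensions.

**(1.3)** The closest earlier work is [MR]. The idea that the theta correspondence explains the identity is suggested in [FJ] and carried out in [MR]. The relation between Whittaker and Shalika functionals under that correspondence also appears in [So] and [GT]. These ideas are the source of our argument. In their language, Lemmas 2.1 and 3.1 below are integrals of the spherical vector in two models of the Weil representation for $Sp(4)\times O(3,3)$, and a partial Fourier transform relates the two models. We claim no novelty for this mechanism.

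The simplification is that the theorem of [FJ] needs almost none of that theory. We construct no Weil representation, use no result about representations or Hecke algebras, and evaluate no Kloosterman sum. We show that for each of the three infinite families of double cosets both orbital integrals have the same outer integration, and that their inner integrations run over mutually orthogonal three-dimensional subspaces of the $3\times2$ matrices. A single calculation then treats all three families. For the remaining double coset both sides equal 1.

**(1.4)** Let $K$ be a nonarchimedean local field with integers $\mathcal O$ and uniformizer $\varpi$. Let $\psi$ be an additive character trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Every Haar measure gives volume 1 to the subgroup of integral points, and quotients carry quotient measures.

The symbol $\mathbf 1(P,Q,\dots)$ is 1 if all coordinates of $P,Q,\dots$ lie in $\mathcal O$, and is 0 otherwise. Thus for $c\in K^\times$,

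$$\int_K\mathbf 1(c,cx)\,\psi(x)\,dx=\begin{cases}1&\text{if }|c|=1,\\0&\text{otherwise.}\end{cases}\tag{1}$$

Let $N_k$ be the upper triangular unipotent subgroup of $GL(k,K)$, with the character $\theta(n)=\psi(\sum n_{i,i+1})$. We write $E_{ij}$ for matrix units, $e_1,\dots,e_4$ for the standard row vectors, and

$$e_{ij}=e_i\wedge e_j,\qquad \nu_x=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$

The space of symmetric $2\times 2$ matrices is denoted $\mathrm{Sym}$.

## 2. The Integrals on $GL(4)$

**(2.1)** The Shalika subgroup $H$ and its character are given by

$$h(\gamma,X)=\begin{pmatrix}\gamma&0\\ \gamma X&\gamma\end{pmatrix},\qquad \psi(h(\gamma,X))=\psi(\operatorname{tr}X),$$

with $\gamma\in GL(2,K)$ and $X\in M_{2\times2}(K)$. Put $N=N_4$. A permutation $\sigma$ is identified with the matrix whose $i$-th row is $e_{\sigma(i)}$.

The double cosets $HrN$ that occur in the theorem are represented as follows, with $a,a_1,a_2\in K^\times$. The last column gives $N_r=N\cap r^{-1}Hr$, which is read off from the formula $(\sigma n\sigma^{-1})_{ij}=n_{\sigma(i),\sigma(j)}$.

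| Type | $r$ | Rows of $r$ | $N_r$ |
|---|---|---|---|
| I | $(12)\operatorname{diag}(a_1a_2,a_1,1,1)$ | $a_1e_2,\ a_1a_2e_1,\ e_3,\ e_4$ | $\{I\}$ |
| II | $\operatorname{diag}(-a,a,1,1)$ | $-ae_1,\ ae_2,\ e_3,\ e_4$ | $\{I+x(E_{34}-E_{12})\}$ |
| III | $(132)\operatorname{diag}(a,1,1,1)$ | $e_3,\ ae_1,\ e_2,\ e_4$ | $\{I+xE_{23}\}$ |
| IV | $(1243)$ | $e_2,\ e_4,\ e_1,\ e_3$ | $\{n: n_{23}=0,\ n_{13}=n_{24}\}$ |

Let $\Xi$ be the characteristic function of $\mathcal K=GL(4,\mathcal O)$. The orbital integral is

$$F(r)=\int_N\int_{H/H\cap rNr^{-1}}\Xi(hrn)\,\psi(h)\,\theta(n)\,dh\,dn.$$

In each case conjugation by $r$ carries $N_r$ onto $H\cap rNr^{-1}$, matching the integral points and matching $\theta$ with $\psi$. Hence

$$F(r)=\int_{N_r\backslash N}\Phi(rn)\,\theta(n)\,dn,\qquad \Phi(g)=\int_H\Xi(hg)\,\psi(h)\,dh.\tag{2}$$

Absolute convergence is checked in paragraph (6.3).

**(2.2)** For a matrix $g$ with rows $g_1,\dots,g_4$, put

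$$v_1(g)=g_1\wedge g_2,\qquad v_2(g)=g_1\wedge g_4+g_3\wedge g_2.$$

**LEMMA 2.1.** *If $\det g$ has odd valuation, then $\Phi(g)=0$. Otherwise choose $c\in K^\times$ with $|c^2\det g|=1$. Then*

$$\Phi(g)=\int_K\mathbf 1\big(cv_1(g),\ cv_2(g)+x\,cv_1(g)\big)\,\psi(x)\,dx.\tag{3}$$

PROOF. The first assertion holds because $\det h(\gamma,X)=(\det\gamma)^2$.

Replacing $g$ by $h(\gamma,X)g$ replaces $(v_1,v_2)$ by $\det\gamma\cdot(v_1,\ v_2+(\operatorname{tr}X)v_1)$, and $c$ by $c/\det\gamma$. So both sides of (3) are multiplied by $\psi(-\operatorname{tr}X)$. Both sides are also right invariant under $\mathcal K$. By the Iwasawa decomposition we may therefore take $g=\operatorname{diag}(I_2,D)$ with $D\in GL(2,K)$.

The left side is then 1 if $D\in GL(2,\mathcal O)$, and 0 otherwise. On the right, $v_1=e_{12}$, and $v_2$ is a combination of $e_{13},e_{14},e_{23},e_{24}$ whose coefficients are the entries of $D$ up to sign. By (1), the right side is 1 if $|c|=1$ and $D$ is integral, and 0 otherwise. Since $|c^2\det D|=1$, the two conditions agree. ∎

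**PROPOSITION 2.2.** *For $r$ of type IV, $F(r)=1$.*

PROOF. The matrices $n=I+sE_{23}+tE_{13}$ represent $N_r\backslash N$, and the quotient measure is $ds\,dt$. We have

$$v_1(rn)=e_{24}+se_{34},\qquad v_2(rn)=e_{14}+e_{23}+te_{34}.$$

By (2) and (3), $F(r)=\int_{K^3}\mathbf 1(s,x,t+xs)\,\psi(x+s)\,dx\,ds\,dt=1$. ∎

## 3. The Integrals on $GSp(4)$

**(3.1)** Let $w_0,w_1,w_2$ be the matrices with rows

$$(e_4,e_3,-e_2,-e_1),\qquad(e_1,-e_3,e_2,e_4),\qquad(e_2,e_1,e_4,e_3)$$

respectively. Let $G'=GSp(4,K)$ be defined by ${}^tgw_0g=\lambda(g)w_0$. Its subgroup $N'=G'\cap N_4$ consists of the matrices

$$n'(S,x)=\begin{pmatrix}1&0&S_{12}&S_{11}\\0&1&S_{22}&S_{12}\\0&0&1&0\\0&0&0&1\end{pmatrix}\begin{pmatrix}\nu_x&0\\0&\nu_{-x}\end{pmatrix},\qquad S\in\mathrm{Sym},\ x\in K.$$

It has the measure $dS\,dx$ and the character $\theta'(n'(S,x))=\psi(x+S_{22})$.

The representatives $r'$ are as follows. Here $\lambda=\lambda(r')$ and $N'_{r'}=N'\cap r'^{-1}\,{}^tN'\,r'$.

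| Type | $r'$ | Rows of $r'$ | $\lambda$ | $N'_{r'}$ |
|---|---|---|---|---|
| I | $\operatorname{diag}(-a_1a_2,-a_2,1,a_1^{-1})$ | $-a_1a_2e_1,\ -a_2e_2,\ e_3,\ a_1^{-1}e_4$ | $-a_2$ | $\{I\}$ |
| II | $w_1\operatorname{diag}(a,1,-1,-a^{-1})$ | $ae_1,\ e_3,\ e_2,\ -a^{-1}e_4$ | $-1$ | $\{I+sE_{23}\}$ |
| III | $w_2\operatorname{diag}(a,a,1,1)$ | $ae_2,\ ae_1,\ e_4,\ e_3$ | $a$ | $\{n'(0,x)\}$ |
| IV | $w_0$ | $e_4,\ e_3,\ -e_2,\ -e_1$ | $1$ | $N'$ |

Let $\Xi'$ be the characteristic function of $\mathcal K'=G'\cap\mathcal K$. The Kloosterman integral, including the integration over the center, is

$$J'(r')=\int_{K^\times}\int_{N'_{r'}\backslash N'}\Phi'(zr'n)\,\theta'(n)\,dn\,d^\times z,\qquad \Phi'(g)=\int_{N'}\Xi'({}^tn\,g)\,\theta'(n)\,dn.$$

Only those $z$ with $|z^2\lambda|=1$ contribute. So $J'(r')=0$ if $\lambda$ has odd valuation. Otherwise these $z$ form one coset of $\mathcal O^\times$, and we may fix one of them and omit the integral over $z$.

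For type IV this gives

$$J'(w_0)=\Phi'(w_0)=1.\tag{4}$$

**(3.2)** Let $g^\flat$ be the matrix formed by the first three rows of $g$. For $n\in N'$, let $[n]\in N_3$ be its upper left $3\times3$ block. Then

$$({}^tn\,g)^\flat={}^t[n]\,g^\flat,\qquad\theta'(n)=\theta([n]).\tag{5}$$

**LEMMA 3.1.** *If $g\in G'$ and $|\lambda(g)|=1$, then*

$$\Phi'(g)=\int_{N_3}\mathbf 1({}^tm\,g^\flat)\,\theta(m)\,dm.$$

PROOF. Both sides are right invariant under $\mathcal K'$. By (5), both are multiplied by $\theta'(n)^{-1}$ when $g$ is replaced by ${}^tn\,g$. By the Iwasawa decomposition we may take $g=\operatorname{diag}(t_1,t_2,t_3,t_4)$, with $|t_1t_4|=|t_2t_3|=1$.

The left side is 1 if all the $t_i$ are units, and 0 otherwise. The right side is

$$\int\mathbf 1(t_1,t_2,t_3,\ t_1m_{12},\ t_1m_{13},\ t_2m_{23})\,\psi(m_{12}+m_{23})\,dm.$$

By (1), this vanishes unless $t_1$ and $t_2$ are units. In that case all the $t_i$ are units and the value is 1. ∎

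## 4. The Main Theorem

**(4.1)** We pair $r$ with $r'$ when they have the same type and the same parameters. This is the bijection of relevant double cosets in [FJ, Chapter I, Section 4].

**MAIN THEOREM.** *For every pair $r\leftrightarrow r'$ of type I, II, III or IV,*

$$F(r)=J'(r').$$

Type IV is settled by Proposition 2.2 and (4). The other three types are treated together in Chapter II.

## 5. A Poisson Formula

**(5.1)** Fix $\mu\in\mathcal O^\times$. On $V=M_{3\times2}(K)$ put

$$\langle P,Q\rangle=\mu^{-1}\operatorname{tr}({}^tPQ),\qquad \hat f(Q)=\int_Vf(P)\,\psi(-\langle P,Q\rangle)\,dP.$$

The function $\mathbf 1$ is its own Fourier transform. For a column $u\in K^3$ and a matrix $Y\in V$ with columns $y_1,y_2$, let $u\times Y$ be the matrix whose columns are the cross products $u\times y_1$ and $u\times y_2$.

**PROPOSITION 5.1.** *Suppose that each column of $Y$ has exactly one nonzero entry, and that these two entries lie in different rows. Then for every locally constant, compactly supported function $f$ on $V$,*

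$$\int_{\mathrm{Sym}}f(YS)\,dS=\int_{K^3}\hat f(u\times Y)\,du.$$

PROOF. Let the nonzero entries be $d_1=Y_{i1}$ and $d_2=Y_{j2}$, and let $k$ be the third row index. Apart from zeros and signs, the entries of $YS$ and of $u\times Y$ are respectively

$$d_1S_{11},\ d_1S_{12},\ d_2S_{12},\ d_2S_{22}\qquad\text{and}\qquad d_1u_j,\ d_1u_k,\ d_2u_k,\ d_2u_i.\tag{6}$$

Thus $S\mapsto YS$ and $u\mapsto u\times Y$ are injective. Their images are orthogonal, because

$$\mu\langle YS,u\times Y\rangle=\sum_{p,q}S_{pq}\;y_p\cdot(u\times y_q)=0,$$

the triple product being alternating and $S$ symmetric. Since $\dim V=6$, the images are orthogonal complements $E$ and $E^\perp$.

The restriction of $\hat f$ to $E^\perp$ is the Fourier transform of the function $P\mapsto\int f(P+YS)\,dS$ on $V/E$, for a suitable Haar measure on $V/E$. Fourier inversion at $P=0$ gives the asserted formula up to a positive constant independent of $f$. For $f=\mathbf 1$, (6) shows that both sides equal $\big(|d_1d_2|\max(|d_1|,|d_2|)\big)^{-1}$. So the constant is 1. ∎

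# CHAPTER II. THE COMPARISON

## 6. Reduction of the Integral on $GL(4)$

**(6.1)** Let $r\leftrightarrow r'$ be of type I, II or III. Then $\det r$ is $-a_1^2a_2$, $-a^2$ or $a$ respectively, so it equals $\lambda$ times a square. If $\lambda$ has odd valuation, both $F(r)$ and $J'(r')$ vanish.

From now on we fix $z\in K^\times$ such that $\mu=z^2\lambda$ is a unit. We define $Y,A,B\in V$ and a subgroup $M$ of $N_3$ by the following table.

| Type | $Y$ | $A$ | $B$ | $M$ |
|---|---|---|---|---|
| I | $-za_1a_2E_{11}-za_2E_{22}$ | $-zE_{22}$ | $zE_{32}$ | $N_3$ |
| II | $zaE_{11}+zE_{32}$ | $zE_{32}$ | $zE_{22}$ | $\{m:m_{23}=0\}$ |
| III | $zaE_{21}+zaE_{12}$ | $-zE_{12}$ | $zE_{31}$ | $\{m:m_{12}=0\}$ |

**(6.2)** We now express $F(r)$ in terms of $Y$ and $A$.

**PROPOSITION 6.1.** *We have*

$$F(r)=\int_{M\times K}\mathbf 1({}^tmY\nu_x)\,\theta(m)\psi(x)\left[\int_{K^3}\mathbf 1\big(m^{-1}(A+u\times Y)\nu_x\big)\,\psi(u_1)\,du\right]dm\,dx.$$

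PROOF. Put

$$n(u,m)=\begin{pmatrix}1&{}^tu\\0&I_3\end{pmatrix}\begin{pmatrix}1&0\\0&m\end{pmatrix}.$$

The elements $n(u,m)$ with $u\in K^3$ and $m\in M$ form a normal subgroup of $N$ complementary to $N_r$. We may integrate over this subgroup in (2), with measure $du\,dm$. On it, $\theta(n(u,m))=\psi(u_1)\theta(m)$.

Describe $v=\sum_{i<j}v_{ij}e_{ij}$ by the two columns

$$y={}^t(v_{12},v_{13},v_{14}),\qquad y^*={}^t(v_{34},-v_{24},v_{23}).$$

The wedge product of the rows $(\alpha,{}^tb)$ and $(\alpha',{}^tb')$ has $y=\alpha b'-\alpha'b$ and $y^*=b\times b'$. Right multiplication by $n(u,m)$ fixes $\alpha$ and replaces $b$ by ${}^tm(b+\alpha u)$. As $\det m=1$, it therefore acts on $\wedge^2K^4$ by

$$(y,\ y^*)\longmapsto\big({}^tm\,y,\ \ m^{-1}(y^*+u\times y)\big).\tag{7}$$

From the rows of $r$ we find the following values. The constant $c$ is chosen so that $c^2\det r=\mu$.

| Type | $v_1(r)$ | $v_2(r)$ | $c$ |
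|---|---|---|---|
| I | $-a_1^2a_2e_{12}$ | $-a_1a_2e_{13}+a_1e_{24}$ | $z/a_1$ |
| II | $-a^2e_{12}$ | $-ae_{14}-ae_{23}$ | $-z/a$ |
| III | $-ae_{13}$ | $-ae_{12}+e_{34}$ | $-z$ |

In each case the $y$-parts of $cv_1(r),cv_2(r)$ are the columns of $Y$, and their $y^*$-parts are the columns of $A$. By (7), passing from $r$ to $r\,n(u,m)$ changes these matrices to ${}^tmY$ and $m^{-1}(A+u\times Y)$. Adding $xv_1$ to $v_2$ multiplies both on the right by $\nu_x$. Substituting (3) in (2) gives the formula. ∎

**(6.3)** We justify the changes in the order of integration. Let $d_1,d_2$ be the nonzero entries in the first and second columns of $Y$. In the three cases, ${}^tmY\nu_x$ is

$$\begin{pmatrix}d_1&d_1x\\d_1m_{12}&*\\d_1m_{13}&d_1m_{13}x+d_2m_{23}\end{pmatrix},\quad\begin{pmatrix}d_1&d_1x\\d_1m_{12}&*\\d_1m_{13}&*\end{pmatrix},\quad\begin{pmatrix}0&d_2\\d_1&d_1x\\d_1m_{23}&d_1m_{23}x+d_2m_{13}\end{pmatrix}.$$

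Its integrality confines $(m,x)$ to a compact subset of $M\times K$. By (6), the integrands in Proposition 6.1 and in Proposition 7.1 below then have compact support in all their variables.

Moreover, if $h(\gamma,X)rn\in\mathcal K$, then the integrand of (3) is nonzero at $g=rn$ and $x=\operatorname{tr}X$. This bounds $n$ modulo $N_r$, and then bounds $h$. So the double integral (2) converges absolutely. The same argument applies to type IV, using the integral in the proof of Proposition 2.2.

## 7. Reduction of the Integral on $GSp(4)$ and Comparison

**(7.1)** The integral $J'(r')$ has the same outer integration as $F(r)$.

**PROPOSITION 7.1.** *We have*

$$J'(r')=\int_{M\times K}\mathbf 1({}^tmY\nu_x)\,\theta(m)\psi(x)\left[\int_{\mathrm{Sym}}\mathbf 1\big({}^tm(B+YS)\,{}^t\nu_x^{-1}\big)\,\psi(S_{22})\,dS\right]dm\,dx.$$

PROOF. Put $\rho=(zr')^\flat$. By Lemma 3.1,

$$J'(r')=\int_{N'_{r'}\backslash N'}\int_{N_3}\mathbf 1({}^tm\,\rho\,n)\,\theta(m)\,\theta'(n)\,dm\,dn.$$

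The table in (3.1) shows that $r'n_0={}^tn_0\,r'$ for $n_0\in N'_{r'}$. Hence $\rho n_0={}^t[n_0]\rho$, by (5). Every element of $N_3$ is uniquely a product $[n_0]m$ with $n_0\in N'_{r'}$ and $m\in M$, and the measure is $dn_0\,dm$. Since ${}^t([n_0]m)\rho n={}^tm\,\rho\,n_0n$, the variable $n_0$ combines with $n$ to give

$$J'(r')=\int_M\int_{N'}\mathbf 1({}^tm\,\rho\,n)\,\theta(m)\,\theta'(n)\,dn\,dm.$$

By the same table, the first two columns of $\rho$ form $Y$. Its fourth and third columns, in that order, form $B$. Right multiplication by $n'(S,x)$ replaces these two matrices by $Y\nu_x$ and $(B+YS)\,{}^t\nu_x^{-1}$. The formula follows. ∎

**(7.2)** PROOF OF THE MAIN THEOREM. It remains to show that the bracketed integrals in Propositions 6.1 and 7.1 are equal for each $(m,x)$. Use the pairing of (5.1) with $\mu=z^2\lambda$. Then

$$\langle A,B\rangle=0,\qquad\langle A,YS\rangle=-S_{22},\qquad\langle u\times Y,B\rangle=u_1.\tag{8}$$

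Indeed, $A$ and $B$ each have a single nonzero entry, and these lie in different positions. The entries of $YS$ and of $u\times Y$ that they select are as follows.

| Type | Entry of $YS$ | Entry of $u\times Y$ | $\mu$ |
|---|---|---|---|
| I | $(YS)_{22}=-za_2S_{22}$ | $(u\times Y)_{32}=-za_2u_1$ | $-z^2a_2$ |
| II | $(YS)_{32}=zS_{22}$ | $(u\times Y)_{22}=-zu_1$ | $-z^2$ |
| III | $(YS)_{12}=zaS_{22}$ | $(u\times Y)_{31}=zau_1$ | $z^2a$ |

Now define a function on $V$ by

$$f(P)=\mathbf 1\big({}^tm(B+P)\,{}^t\nu_x^{-1}\big)\,\psi(-\langle A,P\rangle).$$

The substitution $R={}^tm(B+P)\,{}^t\nu_x^{-1}$ preserves the measure, and gives

$$\hat f(Q)=\psi(\langle A+Q,B\rangle)\int_V\mathbf 1(R)\,\psi\big(-\langle R,\,m^{-1}(A+Q)\nu_x\rangle\big)\,dR=\psi(\langle A+Q,B\rangle)\,\mathbf 1\big(m^{-1}(A+Q)\nu_x\big).$$

By (8), $f(YS)$ is the integrand in the bracket of Proposition 7.1, and $\hat f(u\times Y)$ is the integrand in the bracket of Proposition 6.1. The two brackets are equal by Proposition 5.1. Therefore $F(r)=J'(r')$. ∎
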